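# A short proof of the Cheeger–Gromov vanishing theorem for locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Kyed–Petersen–Vaes proved that all $L^2$-Betti numbers of a unimodular, second countable, locally compact group vanish if its amenable radical is non-compact. We give a direct proof. Given a cocycle $c$, we use a Poisson process to write down an operator $a$ close to the identity and a primitive of $ac$. The proof uses no structure theory, spectral sequences or measured equivalence relations, and nothing about the dimension function beyond its definition.

## 1. Introduction

Throughout, $G$ is a unimodular, second countable, locally compact group. We write $|X|$ for Haar measure and $\#X$ for cardinality. Let $\lambda$ be the left regular representation on $L^2G$, and let $M=\lambda(G)'$ be its commutant.

An *$n$-cochain* is a continuous map $c\colon G^{n+1}\to L^2G$ with $c(gx)=\lambda(g)c(x)$, where $G$ acts diagonally on $G^{n+1}$. The differential is
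$$dc(x_0,\dots,x_{n+1})=\sum_i(-1)^i c(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).$$
The cohomology of this complex is $H^n(G,L^2G)$. The reduced cohomology $\underline H^n(G,L^2G)$ is the quotient of the cocycles by the closure of the coboundaries, for uniform convergence on compact sets.

The algebra $M$ acts on cochains by $(ac)(x)=a(c(x))$. This is the usual right action of the group von Neumann algebra. Petersen [Pe] defines
$$\beta^n_{(2)}(G)=\dim_M H^n(G,L^2G),$$
where the dimension of a module is the supremum of the von Neumann dimensions of its finitely generated projective submodules.

**Theorem A** (Petersen [Pe]; Kyed–Petersen–Vaes [KPV]). *Suppose that $G$ has a closed, non-compact, amenable, normal subgroup $N$. Then $\beta^n_{(2)}(G)=0$ and $\underline H^n(G,L^2G)=0$ for all $n\ge0$.*

The case $N=G$ is the main result stated in the introduction of [Pe], and Theorem A is the stronger form proved in Chapter 7 there. For countable groups it is due to Cheeger and Gromov [CG].

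### Previous proofs

We know of two proofs of Theorem A.

Petersen's proof separates the connected and totally disconnected cases. It uses the solution of Hilbert's fifth problem, van Est's theorem, several Hochschild–Serre spectral sequences, a Künneth formula and a Følner argument on simplicial complexes.

The proof in [KPV, Corollary E] is more uniform. It rests on the main theorem of that paper, which identifies $\beta^n_{(2)}(G)$, up to scaling, with Gaboriau's $L^2$-Betti number [Ga] of a cross section equivalence relation. It then uses the vanishing theorem for amenable equivalence relations, and a further argument passes from $N$ to $G$. Both proofs need dimension theory for modules over semifinite von Neumann algebras.

Two recent short arguments give related results. Tucker-Drob [TD] proves vanishing in all degrees for countable inner amenable groups, using a dimension formula for discrete groups. Slutsky [Sl] gives a criterion for fixed price one that applies to compactly generated locally compact groups, and bears on degree one. Neither gives Theorem A.

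### What is new

Our contribution is a new proof. We obtain Theorem A from the following statement, which we prove by an explicit construction.

**Theorem B.** *Let $G$ be as in Theorem A, let $c$ be an $n$-cocycle with $n\geq1$, and let $\varepsilon>0$. There is $a\in M$ with $0\le a\le1$ such that $ac$ is a coboundary and*
$$\|\xi-a\xi\|_2^2\le\varepsilon\|\xi\|_1^2\qquad\text{for all }\xi\in L^1G\cap L^2G .$$

*Proof that Theorem B implies Theorem A.* In degree $0$ the cohomology is the space of invariant vectors in $L^2G$. It is zero because $G$ is not compact.

Let $n\ge1$. For a cocycle $c$, let $a_i$ be given by Theorem B with $\varepsilon=1/i$. These contractions converge strongly to $1$, hence uniformly on compact subsets of $L^2G$. So the coboundaries $a_ic$ converge to $c$, and $\underline H^n(G,L^2G)=0$.

Suppose that $H^n(G,L^2G)$ has a non-zero projective submodule $E$. Since $E$ embeds in a free module, there are an $M$-linear map $\varphi\colon E\to M$ and a class $[c]\in E$ with $\varphi[c]\neq0$. But $a_i\varphi[c]=\varphi[a_ic]=0$ and $a_i\to1$ strongly, a contradiction. Hence $\beta^n_{(2)}(G)=0$. ∎

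The proof of Theorem B has three steps.

1. Amenability gives random equivariant maps $G\to G$ that take few values on large sets (Lemma 1).
2. The values of $c$ on a sparse random set of simplices span a small subspace of $L^2G$ (Lemma 2).
3. After we project away such a subspace, the prism homotopies between successive random maps have a locally finite sum. Its expectation is the primitive (Section 4).

The same argument handles all degrees, reduced and unreduced cohomology, and the normal subgroup. Its inputs are Følner sets, Weil's integration formula, the Poisson process and polar decomposition. The routine measurability checks are collected in Section 5.

### Sources of the ideas

Theorem B is modelled on Sauer's local criterion for dimension zero [Sa]. Bounding $L^2$-Betti numbers by sparse complexes over a probability space is a familiar principle; see [Ga, LLMSU]. Poisson processes were applied to cost in [AM], and [Sl] sends points to Poisson "anchors" in translates of a large set. Our first-arrival rule is the min-wise sampling of [Br, KT]. Lemma 2 is an instance of the mass transport principle [BLPS]. The final averaging plays the role of the conditional expectation in [KPV, §2.3]. Prism operators are classical, and are also central in [TD].

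## 2. Random maps with few values

Fix a compact symmetric neighbourhood $U$ of the identity $e$ in $G$.

### Følner sets

Let $\nu$ be a left Haar measure on $N$. We use amenability in the following standard form [EG]: there are compact sets $F_j\subset N$ of positive measure such that
$$\nu(CF_j)/\nu(F_j)\to1\qquad\text{for every compact $C\subset N$ containing $e$.}$$
A weaker form is enough, and Remark 2 derives it from Reiter's condition.

Let $\pi\colon G\to G/N$ be the quotient map, and let $L\subset G$ be compact. For a suitably normalized Haar measure on $G/N$, Weil's formula gives
$$|LF_j|=\int_{\pi(L)}\nu\big((g^{-1}L\cap N)F_j\big)\,d(gN).$$
We may take the representative $g$ in $L$, and then $e\in g^{-1}L\cap N\subset L^{-1}L\cap N$. Therefore
$$|LF_j|/\nu(F_j)\longrightarrow|\pi(L)|. \tag{1}$$

### The random maps

Let $\omega$ be a Poisson process on $G\times[0,\infty)$ whose intensity is Haar measure times Lebesgue measure (see [LP]). We call $(z,t)\in\omega$ an *arrival* at location $z$ and time $t$. The group $G$ acts by left translation of the locations, and this preserves the law of $\omega$.

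We discard an invariant null set, so that $\omega$ is locally finite, its times are distinct, and its countable set of locations $\Pi(\omega)$ is dense in $G$. We need one property of the process. If $X\subset G$ is compact and $|X|>0$, then the successive arrivals in $X$ have independent locations, uniformly distributed in $X$.

Put $D_j=U^2F_j$ and define
$$\rho_j(\omega,x)=\text{the location of the first arrival in }xD_j .$$
We usually omit $\omega$. These maps have three properties:

- **(a)** $\rho_j(g\omega,gx)=g\rho_j(\omega,x)$;
- **(b)** $\rho_j(x)\in xD_j$;
- **(c)** $\mathbb P\big(\rho_j(x)\ne\rho_j(y)\big)\le |xD_j\,\triangle\, yD_j|/|D_j|$, which tends to $0$ as $y\to x$.

For (c), note that $\rho_j(x)=\rho_j(y)$ whenever the first arrival in $xD_j\cup yD_j$ lies in the intersection.

**Lemma 1.** *For every non-empty compact $K\subset G$ and every $p\ge1$ there is a constant $C$ such that, for every non-empty finite $A\subset N$,*
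$$\limsup_{j\to\infty}\ \mathbb E\big[(\#\rho_j(AK))^p\big]\le C\sqrt{\#A}.$$

*Proof.* Choose a finite set $Y$ with $K\subset YU$, and put $X_j=AYU^3F_j$. Number the arrivals in $X_j$ in order of time. For $z\in AY$, let $T_z$ be the number of the first one that lies in $zUF_j$.

Each $x\in AK$ lies in $zU$ for some $z\in AY$, and then
$$zUF_j\subset xD_j\subset X_j .$$
So $\rho_j(x)$ is the location of one of the first $T_z$ arrivals in $X_j$. It follows that $\#\rho_j(AK)\le\max_zT_z$.

Each $T_z$ is geometric with success probability $|UF_j|/|X_j|$. Since $\pi(AYU^3)=\pi(YU^3)$, (1) shows that for large $j$ this probability exceeds
$$\theta=\frac{|\pi(U)|}{2\,|\pi(YU^3)|}>0,$$
which does not depend on $A$. Let $T$ be geometric with success probability $\theta$. For large $j$,
$$\mathbb E\max_zT_z^p\le\Big(\sum_{z\in AY}\mathbb E\,T_z^{2p}\Big)^{1/2}\le\big(\#A\cdot\#Y\cdot\mathbb E\,T^{2p}\big)^{1/2}.\qquad∎$$

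## 3. Sparse sets of simplices span small subspaces

Amenability plays no role in this section.

**Lemma 2.** *Let $c$ be an $n$-cochain. Let $m(\omega,\sigma)\in[0,\infty]$ be a Borel function of $\omega$ and $\sigma\in\Pi(\omega)^{n+1}$ such that $\mathbb E\sum_\sigma m(\omega,\sigma)\le\varepsilon<\infty$. Put*
$$Z(\omega)=\Big\{\sigma\in\Pi(\omega)^{n+1}:\int_G m(g\omega,g\sigma)\,dg\ge1\Big\},$$
*and let $P(\omega)$ be the orthogonal projection onto the closed span of $\{c(\sigma):\sigma\in Z(\omega)\}$. Then $P(g\omega)=\lambda(g)P(\omega)\lambda(g)^{-1}$, and*
$$\mathbb E\|P\xi\|_2^2\le\varepsilon\|\xi\|_1^2\qquad\text{for all }\xi\in L^1G\cap L^2G .$$

*Proof.* Haar measure is right invariant, so $Z(g\omega)=gZ(\omega)$. This gives the first claim.

Let $\xi\in L^1G\cap L^2G$ and $u\in L^2G$. Since $\langle\lambda(g)\xi,u\rangle=\int\xi(y)\overline{u(gy)}\,dy$, Minkowski's inequality and right invariance give
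$$\int_G|\langle\lambda(g)\xi,u\rangle|^2\,dg\le\|\xi\|_1^2\,\|u\|_2^2 .$$

Now let $u(\omega,\sigma)$, for $\sigma\in Z(\omega)$, be any Borel family in the unit ball of $L^2G$ that is equivariant, meaning $u(g\omega,g\sigma)=\lambda(g)u(\omega,\sigma)$. Then
$$
\begin{aligned}
\mathbb E\sum_{\sigma\in Z(\omega)}|\langle\xi,u(\omega,\sigma)\rangle|^2
&\le\int_G\mathbb E\sum_{\sigma\in Z(\omega)}m(g\omega,g\sigma)\,|\langle\lambda(g)\xi,u(g\omega,g\sigma)\rangle|^2\,dg\\
&=\int_G\mathbb E\sum_{\sigma\in Z(\omega)}m(\omega,\sigma)\,|\langle\lambda(g)\xi,u(\omega,\sigma)\rangle|^2\,dg\\
&\le\varepsilon\|\xi\|_1^2 .
\end{aligned}\tag{2}
$$
The three lines use, in turn, the definition of $Z$, the invariance of the law of $\omega$, and the preceding inequality. We apply (2) twice.

First take the vectors $v_\sigma=c(\sigma)/(1+\|c(\sigma)\|_2)$. Consider the operator
$$V(\omega)\colon\xi\longmapsto\big(\langle\xi,v_\sigma\rangle\big)_{\sigma\in Z(\omega)},$$
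defined on all $\xi\in L^2G$ for which the right side lies in $\ell^2(Z(\omega))$. It is closed, and its kernel is $\ker P(\omega)$. By (2), applied to countably many $\xi$ forming a dense subset of $L^2G$, it is densely defined almost surely. The set of $\omega$ where this holds is invariant, and we restrict to it.

Let $V=W|V|$ be the polar decomposition. Then $W$ is a partial isometry with $W^*W=P$. The vectors $u(\omega,\sigma)=W(\omega)^*\delta_\sigma$ have norm at most $1$, and they are equivariant by uniqueness of the polar decomposition. Moreover
$$\|P\xi\|_2^2=\|W\xi\|^2=\sum_{\sigma\in Z(\omega)}|\langle\xi,u(\omega,\sigma)\rangle|^2 .$$
A second application of (2) finishes the proof. ∎

## 4. Proof of Theorem B

Put $p=n+1$. Choose non-empty compact sets $K_1\subset K_2\subset\cdots$ such that every compact subset of $G$ lies in one of them.

### Step 1: the maps

Since $N$ is closed and not compact, it has arbitrarily large finite subsets $A$ for which the sets $sU$, $s\in A$, are pairwise disjoint. For such $A$ we have $|AU|=\#A\cdot|U|$, whereas the bound in Lemma 1 grows only like $\sqrt{\#A}$.

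Apply Lemma 1 with $K=UK_k$, and take $B_k=AU$ with $A$ large enough. We obtain compact sets $B_k$ of positive measure and indices $j_1<j_2<\cdots$ such that
$$\mathbb E\big[(\#\rho_j(B_kK_k))^p\big]\le2^{-k-p}\,\varepsilon\,|B_k|\qquad\text{for all }j\ge j_k .$$
Put $r_0=\mathrm{id}_G$. For $k\ge1$ put $r_k=\rho_{j_k}$, and let $S_k(\omega)$ be the set of all $(n+1)$-tuples with entries in
$$r_k(B_kK_k)\cup r_{k+1}(B_kK_k).$$
Since $(s+t)^p\le2^{p-1}(s^p+t^p)$, we have $\mathbb E\,\#S_k\le2^{-k}\varepsilon|B_k|$.

### Step 2: the operator

Apply Lemma 2 to
$$m(\omega,\sigma)=\sum_{k\ge1}\frac{\mathbf 1_{S_k(\omega)}(\sigma)}{|B_k|},$$
whose expected total mass is at most $\varepsilon$. Put $Q=1-P$, and define $a\xi=\mathbb E[Q\xi]$.

Clearly $0\le a\le1$. Since $Q$ is equivariant and the law of $\omega$ is invariant, $a$ commutes with $\lambda(G)$, so $a\in M$. Also
$$\|\xi-a\xi\|_2^2=\|\mathbb E[P\xi]\|_2^2\le\mathbb E\|P\xi\|_2^2\le\varepsilon\|\xi\|_1^2 .$$

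Let $k\geq1$, and suppose that all entries of a tuple $\sigma$ lie in $r_k(K_k)\cup r_{k+1}(K_k)$. By (a), $g\sigma\in S_k(g\omega)$ for every $g\in B_k$. Hence $\sigma\in Z(\omega)$. We have shown that
$$Q\,c(\sigma)=0\quad\text{if $k\ge1$ and all entries of $\sigma$ lie in }r_k(K_k)\cup r_{k+1}(K_k). \tag{3}$$

### Step 3: the primitive

For $k\ge0$ define the prism
$$h_k(x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,c(r_{k+1}x_0,\dots,r_{k+1}x_i,\;r_kx_i,\dots,r_kx_{n-1}).$$
For $x\in G^{n+1}$, with the maps applied entrywise, it satisfies the usual identity
$$dh_k(x)=c(r_kx)-c(r_{k+1}x). \tag{4}$$
To check this, put $y=r_{k+1}x$ and $z=r_kx$, and expand
$$0=\sum_{i=0}^n(-1)^i\,dc(y_0,\dots,y_i,z_i,\dots,z_n).$$
The terms that omit $y_i$ or $z_i$ from the $i$-th summand telescope to $c(z)-c(y)$. The remaining terms add up to $-dh_k(x)$.

Now define
$$b_k(x)=\mathbb E\,[\,Q\,h_k(x)\,]\qquad(x\in G^n).$$
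By (b) and the continuity of $c$, the norm of $h_k(x)$ is bounded uniformly in $\omega$ and in $x$ in any compact set. By (c) and the continuity of $c$, the map $x\mapsto h_k(x)$ is continuous in probability. So $b_k$ is well defined and continuous, by bounded convergence. It is equivariant, because
$$b_k(gx)=\mathbb E\,[\,Q(g\omega)\,h_k(g\omega,gx)\,]=\lambda(g)b_k(x).$$
Thus $b_k$ is an $(n-1)$-cochain.

By (3), $b_k$ vanishes on tuples with entries in $K_k$, for every $k\ge1$. Hence
$$b=\sum_{k\ge0}b_k$$
is a finite sum on each compact set, and is again a cochain.

Let $x\in G^{n+1}$, and choose $k\ge1$ such that its entries lie in $K_k$. Then $db_i(x)=0$ for $i\ge k$. By (4) and then (3),
$$db(x)=\sum_{i<k}\mathbb E\,[\,Q\,dh_i(x)\,]=\mathbb E\,[\,Q\,c(x)-Q\,c(r_kx)\,]=a\,c(x).$$
So $ac=db$. This proves Theorem B, and with it Theorem A. ∎

## 5. Measurability

The configurations $\omega$ form a standard Borel $G$-space. The points of $\Pi(\omega)$ can be enumerated by Borel functions of $\omega$, and $\rho_j(\omega,x)$ is jointly Borel. Two further points need checking.

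*The sets $\rho_j(L)$, for $L$ compact.* A location $z$ belongs to $\rho_j(L)$ exactly when some $x\in L$ satisfies $z\in xD_j$ and $z_1,\dots,z_q\notin xD_j$. Here $z_1,\dots,z_q$ are the locations of the finitely many arrivals in $LD_j$ that precede the first arrival at $z$. For fixed $q$, the set of such $(x,z,z_1,\dots,z_q)$ is locally closed. Forgetting $x$ therefore gives a $\sigma$-compact, hence Borel, set. So the sets $S_k$ and the function $m$ are Borel, and $Z$ is Borel by Tonelli's theorem.

*The operators $P$ and $W$.* By the Gram–Schmidt process, the projection onto the closed span of countably many Borel vectors is Borel. This applies to $P$. It also applies to the graph of $V$, which is the orthogonal complement of the vectors $(v_\sigma,-\delta_\sigma)$, and hence to the closure of the domain of $V$. So the set where $V$ is densely defined is Borel. On this set, the lower left corner of the graph projection is the bounded operator $R=V(1+V^*V)^{-1}$. Finally, $W$ is the strong limit of $R(R^*R+1/i)^{-1/2}$ as $i\to\infty$, so it is Borel.

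## 6. Two remarks

**Remark 1 (weakening normality).** Normality of $N$ was used only for Weil's formula and to bound $|\pi(AYU^3)|$ independently of $A$. So Theorems A and B also hold when $N$ is a closed, non-compact, amenable, unimodular subgroup such that $\pi(NL)$ has finite invariant measure in $G/N$ for every compact $L\subset G$. One replaces $\pi(YU^3)$ by $\pi(NYU^3)$ in the definition of $\theta$. For discrete groups the hypothesis says that $N$ is commensurated, a case covered by [BFS].

**Remark 2 (the Følner input).** It is enough to have a constant $\kappa$ such that every compact $C\subset N$ admits a compact $F\subset N$ of positive measure with $\nu(CF)\le\kappa\,\nu(F)$. Then (1) becomes
$$|\pi(L)|\le|LF_j|/\nu(F_j)\le\kappa|\pi(L)|\qquad\text{for large } j,$$
and $\theta$ is divided by $\kappa$.

This weaker form follows quickly from Reiter's condition. Fix a compact identity neighbourhood $O\subset N$, and cover $C$ by $s_1O,\dots,s_lO$. Reiter's condition gives a probability density $f\in C_c(N)$ with $\|f(s^{-1}\,\cdot)-f\|_1\le1/l$ for all $s\in\bigcup_is_iO^2$. Put
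$$\phi=\mathbf 1_O*f,\qquad \Phi=\max_i\ \mathbf 1_{s_iO^2}*f .$$
Each function in the maximum is within $\nu(O^2)/l$ of $\nu(O^2)f$ in $L^1$. So $\int\Phi\le2\nu(O^2)$, while $\int\phi=\nu(O)$.

For $s\in C$ we have $\phi(y)=(\mathbf 1_{sO}*f)(sy)\le\Phi(sy)$, so $C\{\phi\ge t\}\subset\{\Phi\ge t\}$. Integrating over $t>0$ shows that some level set $F=\{\phi\ge t\}$ works, with $\kappa=2\nu(O^2)/\nu(O)$.
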